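# A short proof of the weak error estimate for jump-adapted schemes for Lévy-driven SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the main error estimate of Kohatsu-Higa, Ortiz-Latorre and Tankov for high order jump-adapted schemes. The discretisation error is bounded by conditioning on the first jump and summing a geometric series. The error from changing the driving noise is bounded by comparing two Euler chains. The proof needs no stochastic flows, no Kolmogorov equation and no estimates on random partitions, and it works under weaker hypotheses than the original.

## 1. Introduction

A jump-adapted scheme replaces the Lévy process driving an SDE by one with finite jump intensity $\lambda$. Between consecutive jumps it makes one step of a diffusion scheme of weak order $m$. The main theorem of Kohatsu-Higa, Ortiz-Latorre and Tankov [1, Theorem 11] bounds the weak error by moments of the difference of the two Lévy measures, plus $O(\lambda^{-m})$. All references to [1] are to its arXiv version of April 2012.

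**Previous work.** Equations with no Brownian term were treated by Kohatsu-Higa and Tankov [2] and, with moment matching, by Tankov [3]. Mikulevičius [4] treated jump-adapted Euler schemes with Hölder coefficients. These papers all use the backward Kolmogorov equation. The proof in [1] combines that equation with the operator method of Tanaka and Kohatsu-Higa [5]. I know of no other proof of the full estimate.

**What is new.** We keep the usual splitting of the error into two parts and replace both arguments.

- *Discretisation error.* The proof in [1, §3.1 and §4.2] develops stability and approximation results for operator products along a partition. It then sums over Poisson partitions, using a spacing estimate from [2]. We condition on the first jump only. The scheme is the fixed point of a contraction with gap of order $1/\lambda$, and the exact solution satisfies the same equation up to $O(\lambda^{-m-1})$. Dividing gives $\lambda^{-m}$ (Section 3).
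- *Change of noise.* The proof in [1, §4.1 and Appendix B] uses differentiability of stochastic flows, Kunita's inequality and a backward integro-differential equation. We use one Lyapunov function for a discrete chain and a one-dimensional Taylor expansion (Sections 4 and 5).

Sections 3–5 are the whole proof. Section 6 contains complements that the proof does not use.

The individual tools are classical. First-jump operators are standard for piecewise deterministic processes [6, 7]. Exponentially weighted norms are due to Bielecki, and the replacement argument is Lindeberg's. The contribution is to combine them so that the estimates are uniform in $\lambda$.

## 2. The theorem

Write $\langle x\rangle=1+|x|$. Let $C^k_p$ be the space of $C^k$ functions with
$$\|g\|_{k,p}=\max_{0\le j\le k}\ \sup_x\ |D^jg(x)|/\langle x\rangle^{p}<\infty .$$
Let $C_b^k$ consist of the $C^k$ maps whose derivatives of orders $1,\dots,k$ are bounded.

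Consider the equation in $\mathbb R^d$
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t+h(X_{t-})\,dZ_t,\qquad X_0=x .$$
Here $B$ is a multidimensional Brownian motion. The process $Z$ is an independent real Lévy process with drift, Gaussian variance and Lévy measure $(0,0,\nu)$, for the truncation $y\mathbf 1_{|y|\le1}$.

Let $\bar X$ solve the same equation with $Z$ replaced by a Lévy process $\bar Z$ with triplet $(\bar\mu,\bar\sigma^2,\bar\nu)$, where $\lambda=\bar\nu(\mathbb R)\in(0,\infty)$. The cumulants of $\bar Z_1$ are
$$\bar\kappa_1=\bar\mu+\int_{|y|>1}y\,d\bar\nu,\qquad \bar\kappa_2=\bar\sigma^2+\int y^2\,d\bar\nu,\qquad \bar\kappa_j=\int y^j\,d\bar\nu\quad(j\ge3).$$
The cumulants $\kappa_j$ of $Z_1$ are given by the same formulas for $(0,0,\nu)$.

Between jumps, $\bar X$ is a diffusion, whose transition kernel we call $\bar P_t$. At a jump it moves according to the kernel
$$Sg(x)=\lambda^{-1}\int g(x+h(x)y)\,\bar\nu(dy).$$
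The jump times form a Poisson process of rate $\lambda$. Let them cut $[0,t]$ into intervals of lengths $\tau_0,\dots,\tau_N$. Given these times, the Brownian increments and the jump sizes are independent and keep their laws. Hence
$$v_t(x):=\mathbb E f(\bar X_t)=\mathbb E\big[\bar P_{\tau_0}S\bar P_{\tau_1}\cdots S\bar P_{\tau_N}f(x)\big].\tag{1}$$
The scheme $\hat X$ replaces $\bar P_t$ by a Markov kernel $\hat P_t$, measurable in $(t,x)$. Thus $\mathbb Ef(\hat X_1)=\hat v_1(x)$, where
$$\hat v_t(x):=\mathbb E\big[\hat P_{\tau_0}S\hat P_{\tau_1}\cdots S\hat P_{\tau_N}f(x)\big].\tag{2}$$

**Theorem 1.** *Let $n\ge2$ and $m\ge1$ be integers, let $0\le\gamma\le p\le q$, and let $r\ge\max(2n+2,\,n+1+\gamma)$ be an even integer. Put $V(x)=1+|x|^q$. Assume that*
$$b,\sigma,h\in C_b^{n+1},\qquad f\in C^{2m+2}_p\cap C^{n+1}_\gamma,\qquad \int|y|^r\,d(\nu+\bar\nu)\le K,$$
*and that for all $t\in[0,1]$:*

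- **(A1)** *$\hat P_tV\le e^{Kt}V$ and $SV\le(1+K/\lambda)V$;*
- **(A2)** *$|(\bar P_t-\hat P_t)g|\le Kt^{m+1}\|g\|_{2m+2,p}\,V$ for all $g\in C_p^{2m+2}$;*
- **(A3)** *$\|Sv_t\|_{2m+2,p}\le K\|f\|_{2m+2,p}$.*

*Then*
$$|\mathbb Ef(X_1)-\mathbb Ef(\hat X_1)|\le C\big(\mathcal D+\|f\|_{2m+2,p}\,\lambda^{-m}\big),\tag{3}$$
*where, with $\rho(y)=|y|^{n+1}+|y|^{\max(n+1,\gamma)}$,*
$$\mathcal D=\sum_{j=1}^n\|f\|_{j,\gamma}\,|\kappa_j-\bar\kappa_j|+\|f\|_{n+1,\gamma}\int\rho\,d|\nu-\bar\nu| .$$
*The constant $C$ depends only on $x,b,\sigma,h,\nu,K$ and the exponents.*

In particular, $C$ is uniform over any family of approximations that share the constant $K$.

### Theorem 1 contains both parts of [1, Theorem 11]

The proof in [1] uses two hypotheses that the statement of Theorem 11 does not repeat. One is the choice $\delta_m(t)=t^m$ in the local error bound, made in its Theorem 18. The other is its Assumption 8, called $(\mathcal M_P)$, which is invoked in the proof of its Theorem 10. We read both as part of the theorem. Section 6.2 shows that the statement is false without $(\mathcal M_P)$.

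The hypotheses of [1] imply ours as follows.

- $(\mathcal{SR})$ is formula (2) at $t=1$. By $(\mathcal M_0)$ the operators are positive and preserve constants, so they are Markov kernels by the Riesz theorem.
- $(\mathcal R(m,t^m))$ for the first pair of operators is (A2). We may enlarge $q$ to an even integer with $q\ge p$.
- $(\mathcal M)$ for $\hat P_t$ gives the first half of (A1). For $S\bar P_t$ at $t=0$ it gives $SV\le V$, and hence the second half.
- $(\mathcal M_P)$ bounds all products $S\bar P_{t_0}\cdots S\bar P_{t_i}$ on $C_p^{2m+2}$ by one constant. By (1), $Sv_t$ is an average of such products applied to $f$. This gives (A3).

Part (i) of the theorem in [1] assumes $f\in C_b^{n+1}\subset C_1^{n+1}$ and moments of order $2n+2$. Take $\gamma=1$ and $r=2n+2$, so that $\rho=2|y|^{n+1}$.

Part (ii) assumes $f\in C_p^{n+1}$ and all moments. Take $\gamma=p$ and $r$ large, and note that $\rho\le2(|y|^{n+1}+|y|^{n+p+1})$.

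In both cases (3) gives the bound of [1] term by term.

## 3. The discretisation error

For measurable functions $w=w_t(x)$ on $[0,1]\times\mathbb R^d$, define
$$\|w\|_*=\sup_{t,x}\frac{e^{-(2K+1)t}|w_t(x)|}{V(x)},\qquad (\mathcal Jw)_t=\int_0^t\lambda e^{-\lambda s}\,\hat P_sSw_{t-s}\,ds .$$
By (A1), the operator norm of $\mathcal J$ is at most
$$(\lambda+K)\int_0^\infty e^{-(\lambda+K+1)s}\,ds=1-\frac1{\lambda+K+1}.$$
Therefore $(I-\mathcal J)^{-1}=\sum_{i\ge0}\mathcal J^i$ has norm at most $\lambda+K+1$.

Put $u_t=e^{-\lambda t}\hat P_tf$. Then $\mathcal J^iu$ is the contribution of $\{N=i\}$ to (2), because on this event $(\tau_0,\dots,\tau_{i-1})$ has constant density $\lambda^ie^{-\lambda t}$ on the simplex. So
$$\hat v=(I-\mathcal J)^{-1}u.$$

Conditioning on the first jump in (1) gives
$$v_t=e^{-\lambda t}\bar P_tf+\int_0^t\lambda e^{-\lambda s}\,\bar P_sSv_{t-s}\,ds .$$
In other words $v=u+\mathcal Jv+\varepsilon$, with residual
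$$\varepsilon_t=e^{-\lambda t}(\bar P_t-\hat P_t)f+\int_0^t\lambda e^{-\lambda s}(\bar P_s-\hat P_s)Sv_{t-s}\,ds .$$
Let $T$ be exponential with rate $\lambda$. By (A2) and (A3),
$$|\varepsilon_t|\le C\|f\|_{2m+2,p}\ \mathbb E(T\wedge t)^{m+1}\ V .$$

The functions $|f|$ and $|Sv_t|$ are bounded by a fixed multiple of $V$. Hence $u$ and $\mathcal Jv$ have finite norm, and so does $v$. It follows that
$$v-\hat v=(I-\mathcal J)^{-1}\varepsilon .$$
Finally,
$$(\lambda+K+1)\,\mathbb E(T\wedge1)^{m+1}\le\lambda\,\mathbb ET^{m+1}+(K+1)\,\mathbb ET^m=C\lambda^{-m}.$$
Evaluating $v-\hat v$ at $(1,x)$ gives
$$|\mathbb Ef(\bar X_1)-\mathbb Ef(\hat X_1)|\le C\|f\|_{2m+2,p}\,\lambda^{-m}.\tag{4}$$

## 4. A lemma on Euler chains

In this section, constants do not depend on $x$.

**Lemma 2.** *Let $k\ge1$, $\gamma\ge0$ and $r\ge\max(2k,k+\gamma)$. Let $a\in C_b^k$ be matrix-valued, and let $\zeta$ be a random vector with*
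$$|\mathbb E\zeta|+\mathbb E|\zeta|^2+\mathbb E|\zeta|^r\le M\delta.\tag{5}$$
*Put $Gg(x)=\mathbb Eg(x+a(x)\zeta)$. Then for $i\delta\le1$, $f\in C^k_\gamma$ and $0\le j\le k$,*
$$G^i\langle\cdot\rangle^r\le C\langle\cdot\rangle^r,\qquad\|G^if\|_{j,\gamma}\le C\|f\|_{j,\gamma},$$
*where $C$ depends only on $a$, $M$ and the exponents.*

*Proof.* For $2\le\beta\le r$, Taylor's formula gives
$$|z+w|^\beta\le|z|^\beta+\beta|z|^{\beta-2}z\cdot w+C\big(|z|^{\beta-2}|w|^2+|w|^\beta\big).$$
By (5), for any fixed vector $z$ and matrix $A$,
$$\mathbb E|z+A\zeta|^\beta\le|z|^\beta+C\delta\,(|z|+|A|)^\beta.\tag{6}$$

Fix $x$ and a vector $e$ of length $\langle x\rangle$. With independent copies $\zeta_i$ of $\zeta$, set
$$Y_0=x+\theta e,\qquad Y_{i+1}=Y_i+a(Y_i)\zeta_{i+1}.$$
Each $Y_i$ is a finite composition of $C^k$ maps of $\theta$. Write $\partial=d/d\theta$, evaluate everything at $\theta=0$, and put
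$$\Phi_i=1+|Y_i|^r+\sum_{j=1}^k|\partial^jY_i|^{r/j}.$$

By the chain rule, $\partial^j[g(Y_i)]$ is a finite sum of terms $D^lg(Y_i)[\partial^{j_1}Y_i,\dots,\partial^{j_l}Y_i]$ with $j_1+\dots+j_l=j$. Hence
$$|\partial^j[g(Y_i)]|\le C\,\Phi_i^{j/r}\max_{1\le l\le j}|D^lg(Y_i)|,\qquad1\le j\le k.\tag{7}$$
In particular $|\partial^j[a(Y_i)]|\le C\Phi_i^{j/r}$. Linear growth gives $|a(Y_i)|\le C\Phi_i^{1/r}$.

Condition on $\zeta_1,\dots,\zeta_i$. Apply (6) with $\beta=r$ to $Y_{i+1}$, and with $\beta=r/j\ge2$ to
$$\partial^jY_{i+1}=\partial^jY_i+\partial^j[a(Y_i)]\,\zeta_{i+1}.$$
Summing gives $\mathbb E\Phi_{i+1}\le(1+C\delta)\,\mathbb E\Phi_i$. Since $\Phi_0\le3\langle x\rangle^r$, we get $\mathbb E\Phi_i\le C\langle x\rangle^r$ for $i\delta\le1$. This proves the first claim, and the second for $j=0$.

The same recursions give the pathwise bound $\Phi_{i+1}\le C\langle\zeta_{i+1}\rangle^r\Phi_i$. With (7), this provides integrable bounds, locally uniform in $x$, for the derivatives of $f(Y_i)$. So we may differentiate under the expectation. By (7) and Jensen's inequality,
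$$|D^j(G^if)(x)[e,\dots,e]|\le C\|f\|_{j,\gamma}\,\mathbb E\Phi_i^{(\gamma+j)/r}\le C\|f\|_{j,\gamma}\langle x\rangle^{\gamma+j}.$$
Divide by $|e|^j=\langle x\rangle^j$. The direction of $e$ is arbitrary, so polarisation finishes the proof. ∎

We apply the lemma with $k=n+1$, $a=(b,\sigma,h)$ and $\zeta=(\delta,B_\delta,Z_\delta)$, where $\delta\le1$. Each moment $\mathbb EZ_\delta^j$ with $1\le j\le r$ is a polynomial without constant term in $\delta\kappa_1,\dots,\delta\kappa_r$. Since $r$ is even, (5) holds with $M$ depending only on a bound for these cumulants.

The chain is then the Euler scheme for $X$. We use the textbook fact that the Euler scheme for a Lévy-driven equation with Lipschitz coefficients converges in probability to the solution [8, §V.4]. The lemma gives uniform integrability, because $\gamma<r$. So, with $\delta=t/\ell$ and $t\le1$,
$$\mathbb Ef(X_t)=\lim_{\ell\to\infty}G^\ell f(x),\qquad \mathbb E|f(X_t)|\le C\|f\|_{0,\gamma}\langle x\rangle^\gamma.\tag{8}$$
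The same holds for $\bar X$ and its Euler operator $\bar G$, with constants depending on a bound for $\bar\kappa_1,\dots,\bar\kappa_r$. In particular, the expectations in (1) converge absolutely.

## 5. Changing the noise

**Reduction to bounded cumulants.** By (2) and (A1),
$$|\hat v_1|\le C\|f\|_{0,\gamma}\,e^K\,\mathbb E(1+K/\lambda)^N\,V=Ce^{2K}\|f\|_{0,\gamma}V .$$
Together with (8), this bounds the left side of (3) by $C\|f\|_{0,\gamma}$. So (3) holds if $|\kappa_1-\bar\kappa_1|>1$ or $|\kappa_2-\bar\kappa_2|>1$.

We may therefore assume that both differences are at most $1$. Since $|\bar\kappa_j|\le\bar\kappa_2+K$ for $3\le j\le r$, Lemma 2 now applies to $G$ and $\bar G$ with uniform constants.

**Comparing $Z_\delta$ and $\bar Z_\delta$.** Let $\phi\in C^{n+1}_\gamma(\mathbb R)$. The generator of $\bar Z$ is
$$\bar L\phi(z)=\bar\kappa_1\phi'(z)+\tfrac12\bar\sigma^2\phi''(z)+\int\big[\phi(z+y)-\phi(z)-y\phi'(z)\big]\,\bar\nu(dy).$$
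With $R(z,y)=\phi(z+y)-\sum_{j=0}^n\phi^{(j)}(z)y^j/j!$, this reads
$$\bar L\phi(z)=\sum_{j=1}^n\frac{\bar\kappa_j}{j!}\phi^{(j)}(z)+\int R(z,y)\,\bar\nu(dy).$$
The same formula without bars gives the generator $L$ of $Z$. Moreover,
$$|R(z,y)|\le C\|\phi\|_{n+1,\gamma}\langle z\rangle^\gamma\rho(y).$$
For $|y|\le1$ this is Taylor's theorem. For $|y|>1$, bound each term of $R$ separately.

Dynkin's formula states that $\mathbb E\phi(z+Z_t)=\phi(z)+\int_0^t\mathbb E\,L\phi(z+Z_s)\,ds$, and likewise for $\bar Z$. It applies here because $\phi\in C^2_\gamma$ and both processes have moments of order $r\ge\gamma+2$. Take $Z$ and $\bar Z$ independent and differentiate $s\mapsto\mathbb E\phi(Z_s+\bar Z_{\delta-s})$. This gives
$$\mathbb E\phi(Z_\delta)-\mathbb E\phi(\bar Z_\delta)=\int_0^\delta\mathbb E\,(L-\bar L)\phi(Z_s+\bar Z_{\delta-s})\,ds .$$
Since $\mathbb E\langle Z_s+\bar Z_{\delta-s}\rangle^\gamma\le C$, we obtain
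$$|\mathbb E\phi(Z_\delta)-\mathbb E\phi(\bar Z_\delta)|\le C\delta\Big(\sum_{j=1}^n\|\phi\|_{j,\gamma}|\kappa_j-\bar\kappa_j|+\|\phi\|_{n+1,\gamma}\int\rho\,d|\nu-\bar\nu|\Big).\tag{9}$$

**Summing over the steps.** Let $\delta=1/\ell$ and $0\le i<\ell$. For $\xi\in\mathbb R^d$, take
$$\phi(z)=\mathbb E\,(G^if)\big(\xi+b(\xi)\delta+\sigma(\xi)B_\delta+h(\xi)z\big).$$
Lemma 2 and the linear growth of the coefficients give $\|\phi\|_{j,\gamma}\le C\|f\|_{j,\gamma}\langle\xi\rangle^{\gamma+j}$ for $j\le n+1$. Since $\gamma+j\le r$, inequality (9) yields
$$|(G-\bar G)G^if(\xi)|\le C\delta\,\mathcal D\,\langle\xi\rangle^r .$$
By the moment bound of Lemma 2 for $\bar G$,
$$|G^\ell f(x)-\bar G^\ell f(x)|=\Big|\sum_{i=0}^{\ell-1}\bar G^{\ell-1-i}(G-\bar G)G^if(x)\Big|\le C\,\mathcal D\,\langle x\rangle^r .$$
Let $\ell\to\infty$. By (8), $|\mathbb Ef(X_1)-\mathbb Ef(\bar X_1)|\le C\mathcal D\langle x\rangle^r$. Adding (4) proves Theorem 1. ∎

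## 6. Complements

### 6.1. The weaker hypotheses can be checked

At $t=0$, hypothesis $(\mathcal M)$ of [1] requires $S|\cdot|^q\le|\cdot|^q$ for every positive integer $q$. For $h(x)=x$, this fails whenever $\bar\nu$ charges $(0,\infty)$. The factor $1+K/\lambda$ in (A1) removes this restriction.

Suppose in addition that $b,\sigma,h\in C_b^{2m+2}$, $q\ge2$ and $\lambda\ge1$. Suppose also that $|\bar\mu|$, $\bar\sigma^2$, $|\int y\,d\bar\nu|$ and each $\int|y|^jd\bar\nu$ with $j\ge2$ are bounded over the family of approximations. *Then the second half of (A1) is automatic, and (A3) can be omitted.*

Indeed, a jump with law $\bar\nu/\lambda$ satisfies (5) with $\delta=1/\lambda$, for every $r\geq 2$. So (6) gives $SV\le(1+C/\lambda)V$, and Lemma 2 shows that $S$ is bounded on $C_p^{2m+2}$. By Lemma 2 and (8), $Sv_t$ is a pointwise limit of functions $S\bar G^\ell f$ whose $C_p^{2m+2}$ norms are at most $C\|f\|_{2m+2,p}$. The growth bound and inequality (A2) pass to this limit by dominated convergence. Section 3 used (A3) for nothing else.

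### 6.2. In general, a hypothesis such as (A3) is necessary

Take $d=2$, $n=2$, $h=0$, $\sigma=I$, starting point $0$, and
$$f(x)=x_2,\qquad b(x)=\Big(0,\ \sum_{k\ge1}k^{-5}\cos kx_1\Big)\in C_b^3 .$$
Let $\nu(dy)=dy/y$ on $(0,1]$, let $\bar\nu$ be its restriction to $(e^{-\lambda},1]$, and let $\bar\mu=\bar\sigma=0$. Then $S$ is the identity, $\bar X=X$ and $\mathcal D=O(e^{-2\lambda})$.

Given $B^1$, the increment of the second coordinate over time $t\le1$ is Gaussian, with variance $t$ and mean at most $2t$ in absolute value. Comparing densities shows that $\bar P_t(x,\cdot)$ dominates $2c$ times the law of $x+\Gamma_t$, where $\Gamma_t=(B^1_t,B^2_{t/2})$ and $c>0$ is an absolute constant. So, with $\omega=\lceil1/t\rceil$,
$$\hat P_tg(x)=\bar P_tg(x)+c\operatorname{Cov}\big(\cos\omega B^1_t,\ g(x+\Gamma_t)\big)$$
is a Markov kernel. We set $\hat P_0=I$.

Integrating by parts $j$ times bounds the covariance by $C_jt^{j/2}\|g\|_{j,p}\langle x\rangle^p$. Taking $j=2m+2$ gives (A2) for every $m$. Taking $j=2$, and using Itô's formula for $\bar P_t$, gives (A1) and the bounds in $(\mathcal M)$ for all exponents at least $2$.

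Direct computation gives
$$\hat P_tf=\bar P_tf=f+\sum_ka_k(t)\cos kx_1,\qquad a_k(t)=2k^{-7}\big(1-e^{-k^2t/2}\big).$$
The function $\cos kx_1$ is an eigenfunction of both kernels. Its eigenvalue for $\bar P_t$ is $e^{-k^2t/2}$, and its eigenvalue for $\hat P_t$ is larger by
$$c\,e^{-(\omega^2+k^2)t/2}\big(\cosh(\omega kt)-1\big).$$
This excess is nonnegative, and it is at least $c/6$ when $k=\omega$.

Expanding (1) and (2) therefore writes $\hat v_1(0)-v_1(0)$ as a sum of nonnegative terms. Keep one of them, and restrict to $\tau_0,\tau_1\in[1/\lambda,2/\lambda]$. For $\lambda>4$ this gives
$$\hat v_1(0)-v_1(0)\ge\tfrac c6\,\mathbb E\big[a_{\lceil1/\tau_0\rceil}(\tau_1);\,N\ge1\big]\ge c'\lambda^{-7},\qquad c'>0 .$$
Hence (3) fails for $m=8$.

To satisfy $(\mathcal M)$ for the exponent $1$ as well, add a constant third coordinate, started at $1$. Cut off the coefficients smoothly near $x_3=0$, and cut off $c$ on a larger neighbourhood. The process then moves only where $|x|$ is smooth, and the computation is unchanged.

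### 6.3. The rate for regularly varying Lévy measures

The rate theorem [1, Theorem 27], stated there for even $n$, also has a short proof for every $n\ge2$. The idea of solving a linear system near the scaling limit comes from [3].

Assume $\int|y|^nd\nu<\infty$. Let $\mathcal E_n(\lambda)$ be the infimum of $\int|y|^nd|\nu-\bar\nu|$ over measures $\bar\nu$ of mass $\lambda$ that have the same moments of orders $2,\dots,n-1$ as $\nu$. As in [1], an atom at $0$ is allowed.

Suppose that $U(\epsilon)=\nu(|y|>\epsilon)$ is regularly varying at $0$ with index $-\alpha\in(-2,0)$, and that $\nu(y>\epsilon)/U(\epsilon)$ converges. We use two standard facts [9, Theorems 1.5.11 and 1.5.12]:

- $\int_{|y|\le\epsilon}y^2d\nu\sim\frac{\alpha}{2-\alpha}\epsilon^2U(\epsilon)$ as $\epsilon\to0$;
- $U$ has an asymptotic inverse $U^\leftarrow$, regularly varying at infinity with index $-1/\alpha$.

**Proposition 3.** *As $\lambda\to\infty$, $\ \mathcal E_n(\lambda)\asymp\lambda\,U^\leftarrow(\lambda)^n$.*

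*Proof.* For the lower bound, take $\epsilon=U^\leftarrow(3\lambda)$. For large $\lambda$, every admissible $\bar\nu$ satisfies
$$\int|y|^nd|\nu-\bar\nu|\ge\epsilon^n\big(U(\epsilon)-\lambda\big)\ge\lambda\epsilon^n .$$

For the upper bound, let $\nu_\epsilon$ be the image of $\nu/U(\epsilon)$ under $y\mapsto y/\epsilon$. On $H=\{1<|z|\le2\}$, it converges weakly to a nonzero measure with a density. So the Gram matrix of $z^2,\dots,z^{n-1}$ in $L^2(H,\nu_\epsilon)$ converges to an invertible matrix. Also $\int_{|z|\le\eta}z^2d\nu_\epsilon\to\frac\alpha{2-\alpha}\eta^{2-\alpha}$.

Hence, for a fixed small $\eta<1$ and all small $\epsilon$, there is a polynomial $\pi_\epsilon$ with $|\pi_\epsilon|\le1$ on $H$ and
$$\int_Hz^j\pi_\epsilon\,d\nu_\epsilon=\int_{|z|\le\eta}z^j\,d\nu_\epsilon,\qquad2\le j\le n-1 .$$
The positive measure
$$\bar\nu(dy)=\big[\mathbf 1_{|y|>\eta\epsilon}+(\pi_\epsilon\mathbf 1_H)(y/\epsilon)\big]\,\nu(dy)$$
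has the required moments and mass at most $2U(\eta\epsilon)$. It satisfies
$$\int|y|^nd|\nu-\bar\nu|\le\int_{|y|\le2\epsilon}|y|^nd\nu\le C\epsilon^nU(\epsilon).$$
Choose $\eta\epsilon=U^\leftarrow(\lambda/3)$ and put the missing mass at $0$. ∎
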